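\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pO}{{\sf Player 1}}
\newcommand{\pT}{{\sf Player 2}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\title{Concurrent stochastic games beyond $\omega$-regular conditions:\\ from semi-random determinacy to exact values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two-player concurrent stochastic games on finite graphs. If the winning condition is a Boolean combination of bounding conditions, the values are determined by finitely many deterministic turn-based games. Consequently, for every winning condition written in weak monadic second-order logic with the unbounding quantifier, the values are computable algebraic numbers. This extends the known result for $\omega$-regular conditions.

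We also show that Le Roux's semi-random determinacy needs only one of its three assumptions, factor-prefix completeness. For prefix-independent Borel conditions with this property we determine all values, and we give a near-optimal strategy for Player 2 that depends on the condition only through them.
\end{abstract}

\section{Introduction}

A system and its environment are often modeled as two players who move a token on a finite graph forever. In each round they choose \emph{actions} simultaneously, the pair of actions determines a probability distribution on the outgoing edges, and the edge that is drawn emits a \emph{color}. The \emph{winning condition} is a set $W$ of infinite color sequences. \pO\ maximizes the probability of $W$, and \pT\ minimizes it.

If $W$ is Borel, the game has a value~\cite{Martin98,MS98}, but this theorem does not say how to find it. For $\omega$-regular $W$, the states of value one were determined in~\cite{AH00}, and the values were computed in~\cite{AM04}. Many natural specifications are not $\omega$-regular, because they ask that some quantity stay bounded: a response time, a number of pending requests, or a distance from the origin.

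Le Roux~\cite{LR18} studied such specifications in concurrent games and proved \emph{semi-random determinacy}. Under three closure assumptions on $W$, if \pO\ can win surely from no state, then \pT\ wins almost surely by playing at random. A question about randomized play is thus answered by a deterministic game. However, the theorem only recognizes games in which all values are zero, and it fails for B\"uchi conditions. This article shows that deterministic games also determine the exact values, for a class that covers all $\omega$-regular conditions and the boundedness specifications above.

\head{The new conditions}
A \emph{bounding condition} is given by regular languages $L_0,L_1,\dots$ that are closed under taking factors. It requires that, for some $k$, all factors of some tail of the play belong to $L_k$. Typically $L_k$ says that a quantity never exceeds $k$, and the bound $k$ may depend on the play. We allow arbitrary Boolean combinations of such conditions. An example is ``if the server answers within bounded time, then the queue of the client stays bounded''. Both players may then have to keep some quantities bounded while driving others to infinity.

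Up to a product with a finite automaton, these combinations include every property expressible in WMSO+U. This is weak monadic second-order logic with a quantifier stating that a formula holds for arbitrarily large finite sets~\cite{B11}. Its non-weak version is already undecidable on words~\cite{BPT16}.

\head{The main results}
\begin{itemize}
\item For Boolean combinations of bounding conditions, the values are characterized by finitely many deterministic turn-based games (Theorem~\ref{thm:main}).
\item The value of a concurrent stochastic game with rational probabilities and a WMSO+U condition is an algebraic number, and it can be computed (Corollary~\ref{cor:logic}).
\item Semi-random determinacy holds for every factor-prefix complete condition, without closure under interleaving or prefix removal (Theorem~\ref{thm:srd}). Among prefix-independent $\omega$-regular conditions, it holds for no others (Proposition~\ref{prop:converse}).
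\item For prefix-independent Borel conditions that are factor-prefix complete, the values are characterized by deterministic games with the same condition. No regularity is needed here (Theorem~\ref{thm:fpc}).
\end{itemize}
We give no complexity bound for Corollary~\ref{cor:logic}. Mean-payoff conditions, and energy conditions without an upper bound, are outside the scope of these results.

\head{Related works}
Apart from~\cite{LR18}, the closest results are those of~\cite{AH00,AM04,CAH06} on concurrent $\omega$-regular games, and those of~\cite{CHH09s} on turn-based stochastic games with finitary parity and Streett conditions. See~\cite{AC26} for recent complexity results on concurrent parity and limit-average games. Deterministic turn-based games with WMSO+U conditions were solved by Boja\'nczyk~\cite{B14}, and we use this as a black box. We know of no earlier algorithm for this logic in games with chance moves or randomized concurrent moves. The general results of~\cite{GK23} on conditions closed under interleaving concern turn-based games.

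Several of our tools are adapted from earlier work. Value classes are used in~\cite{CAH06,Chatterjee07,BBL23}. Certifying values by local inequalities goes back to Everett~\cite{Everett57}, and testing a fixed point by shifting it on a set of states appears in~\cite{BEKP21}. Our recursion follows that of Zielonka~\cite{Zielonka98}. Hierarchies of small quantities and summable risks come from~\cite{AH00}, and trying ever larger bounds is standard in finitary games~\cite{CHH09}. Gadgets that replace chance by a negotiation between the players appear in~\cite{JKH02,CJH03}.

The new difficulty is that the bounds $k$ produce an infinite family of nested product games. We show that one finite table of signs governs all of them, and that one finite deterministic game evaluates the whole family.

\head{Structure of the article}
Section~\ref{sect:def} fixes the definitions. Section~\ref{sect:main} constructs the deterministic games and states the results, which Section~\ref{sect:proofs} proves. Section~\ref{sect:appli} treats concrete conditions and discusses the assumptions.

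\section{Definitions}\label{sect:def}

\head{Games}
An \emph{arena} $G$ consists of the following data.
\begin{itemize}
\item Non-empty finite sets $Q$ of states, $A_1$ and $A_2$ of actions, and $C$ of colors.
\item For each state $q$, a non-empty finite set $E(q)$ of edges. Each edge $e$ has a color and a target $t(e)\in Q$.
\item For each $(q,a,b)\in Q\times A_1\times A_2$, a probability distribution $p(\cdot\mid q,a,b)$ on $E(q)$.
\end{itemize}
A \emph{game} is an arena together with a set $W\subseteq C^\omega$. Past actions and edges are public. A \emph{path} is a starting state followed by a sequence of consecutive edges, possibly empty. The finite games of~\cite{LR18} are those in which all distributions are Dirac.

\head{Strategies and values}
A strategy maps histories to distributions on actions. We also let strategies use private random memory, which adds no power by Kuhn's theorem. If the payoff $f$ is a bounded Borel function of the play, then $\sup_\sigma\inf_\tau\E_q^{\sigma,\tau}f=\inf_\tau\sup_\sigma\E_q^{\sigma,\tau}f$ for every initial state $q$~\cite{Martin98,MS98}. This number is the \emph{value} at $q$. A strategy is \emph{$\e$-optimal} if it guarantees the value up to $\e$. We write $v:Q\to[0,1]$ for the value vector when $f$ is the indicator of $W$.

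\pO\ \emph{wins surely} from $q$ if she has a pure strategy such that every play from $q$ that follows it, and uses only edges of positive probability, has its colors in $W$. In deterministic turn-based games, winning always means winning surely.

\head{Local games and classes}
For $g:E(q)\to\mathbb R$, let $\val_q(g)$ be the value of the matrix game with entries $\sum_e p(e\mid q,a,b)\,g(e)$. Let $u:Q\to[0,1]$ and let $c$ be in the range of $u$. The set $S=u^{-1}(c)$ is a \emph{class}. An edge starting in $S$ is \emph{internal} if its target is in $S$, and \emph{external} otherwise.

\head{Prefix independence and factor-prefix completeness}
$W$ is \emph{prefix-independent} if adding or removing a finite prefix never affects membership in $W$. For $\gamma\in C^\omega$, let $\Lim(\gamma)$ be the set of infinite words each of whose prefixes occurs infinitely often as a factor of $\gamma$. Following~\cite{LR18}, $W$ is \emph{factor-prefix complete} if $\gamma\in W$ implies $\Lim(\gamma)\subseteq W$.

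\head{Bounding conditions}
A language $L\subseteq C^*$ is \emph{factorial} if it is non-empty and contains the factors of its words. Let $\ev(L)$ be the set of infinite words that have a tail all of whose prefixes are in $L$. A \emph{bounding condition} is a set $\bigcup_{k\in\mathbb N}\ev(L_k)$, where every $L_k$ is factorial and regular. Such a set is Borel, prefix-independent, and factor-prefix complete.

\head{Max-automata}
A \emph{max-automaton} is a deterministic finite automaton with finitely many counters, initially zero. Each transition performs a finite sequence of operations $x:=x+1$, $x:=0$, and $x:=\max(y,z)$. Acceptance is a Boolean combination of statements ``the values of counter $x$ after the transitions are bounded''. We use two results of Boja\'nczyk.
\begin{enumerate}
\item[(B1)] Max-automata and WMSO+U formulas define the same sets of infinite words, and the translations are effective~\cite{B11}.
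\item[(B2)] Given a deterministic turn-based game on a finite graph with a WMSO+U winning condition, it is decidable whether a given player wins from a given vertex~\cite{B14}; see also~\cite{Z16}.
\end{enumerate}

\section{Main results}\label{sect:main}

Section~\ref{sect:bool} treats Boolean combinations of bounding conditions. Section~\ref{sect:srd} treats arbitrary factor-prefix complete conditions.

\subsection{Values for Boolean combinations of bounding conditions}\label{sect:bool}

Let $W$ be given by a Boolean formula over bounding conditions $B_i=\bigcup_k\ev(L_{i,k})$, where $i\in[d]=\{1,\dots,d\}$. A set $D\subseteq[d]$ is \emph{owned} by \pO\ if the formula is true when exactly the $B_i$ with $i\in D$ are true. Otherwise it is owned by \pT.

The \emph{levels} are the numbers $0,\dots,2d+1$. The \emph{defender} of level $j$ is \pO\ if $j$ is even, and \pT\ if $j$ is odd. The other player is the \emph{attacker} of level $j$. Fix $u:Q\to[0,1]$ and a class $S=u^{-1}(c)$ with $c>0$.

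\head{Tests}
Given $\delta_0,\delta_1,\ldots>0$, put
\[
c_0=c,\qquad c_{j+1}=c_j-(-1)^j\delta_j .
\]
A \emph{test} is a triple $(j,q,\mu)$. Here $j$ is a level, $q\in S$, and $\mu$ puts \emph{marks} from $\{0,\dots,j-1\}$ on some of the internal edges at $q$. Let $g(e)$ be $u(t(e))$ on external edges, $c_{\mu(e)}$ on marked edges, and $c_j$ on the remaining edges. The defender of level $j$ wins the test if
\[
(-1)^j\bigl(\val_q(g)-c_j\bigr)\ \geq\ 0
\]
holds \emph{for infinitesimal $\delta_0,\delta_1,\dots$}. This means: for all small enough $\delta_0$, for all small enough $\delta_1$, and so on, where each ``small enough'' may depend on the earlier choices. Otherwise the attacker wins the test.

A semialgebraic subset of $\mathbb R$ is a finite union of points and intervals. Hence, by the Tarski--Seidenberg theorem, each quantifier ``for all small enough'' above commutes with negation. There are finitely many tests, and the outcome of each is a first-order property of $(p,u)$ over the ordered field of reals.

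\head{The marking game}
The deterministic turn-based game $\Gamma(u,c)$ is played in rounds on the states of $S$. It maintains a stack of \emph{declarations}, one for each of the first few levels, and initially empty. A declaration is an index in $[d]$ or a blank. Let $D_j$ be the set of indices declared at levels less than $j$.

A round at state $q$ starts at level $0$, with all internal edges at $q$ \emph{free}. At level $j$ it proceeds as follows.
\begin{enumerate}
\item If $D_j=[d]$ and the defender owns $[d]$, the play ends. Its winner is the winner of the test $(j,q,\mu)$, where $\mu$ records the marks of the current round.
\item If level $j$ has no declaration, the attacker makes one. It is blank if he owns $D_j$. Otherwise it is an index of his choice outside $D_j$.
\item The attacker puts the mark $j$ on any set of free edges. These edges cease to be free.
\item The defender either \emph{passes} to level $j+1$ or \emph{moves} along a free edge. A move erases all marks and the declarations of levels greater than $j$. The next round then starts at the target of the edge.
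\end{enumerate}
Two consecutive declarations are never both blank, so a round never goes beyond level $2d+1$.

Consider an infinite play, and let $\gamma$ be the color sequence of its moves. Let $j^*$ be the least level at which infinitely many moves occur. The declarations of the levels up to $j^*$ are eventually constant. If one of these final declarations is an index $i$ with $\gamma\notin B_i$, the defender of the least such level wins. Otherwise the attacker of level $j^*$ wins.

The game $\Gamma(u,c)$ has finitely many positions. It depends on $p$ and $u$ only through $S$ and the outcomes of the tests.

\begin{theorem}\label{thm:main}
Let $W$ be a Boolean combination of bounding conditions. The value vector is the greatest $u:Q\to[0,1]$ such that, for every $c>0$ in the range of $u$, \pO\ wins $\Gamma(u,c)$ from every state of $u^{-1}(c)$.

Consequently, the value vector is a semialgebraic function of the transition probabilities, defined over $\mathbb Q$. If these probabilities are rational, the values are algebraic, and they can be computed from the winners of finitely many marking games.
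\end{theorem}

\begin{corollary}\label{cor:logic}
There is an algorithm that takes an arena with rational probabilities, a state, and a WMSO+U formula over the colors, and returns the value as a real algebraic number.
\end{corollary}

\subsection{Semi-random determinacy and its quantitative form}\label{sect:srd}

Theorem~\ref{thm:srd} strengthens~\cite[Theorem 7]{LR18}, which also assumes closure under interleaving and prefix removal. It requires no measurability.

\begin{theorem}[semi-random determinacy]\label{thm:srd}
If $W$ is factor-prefix complete, exactly one of the following holds.
\begin{enumerate}
\item \pO\ wins surely from some state.
\item Every strategy of \pT\ whose action probabilities are bounded away from $0$ wins almost surely, from every state and against every strategy of \pO.
\end{enumerate}
\end{theorem}

\head{The option game}
Fix $u:Q\to[0,1]$ and a class $S=u^{-1}(c)$ with $c<1$. A set $O$ of internal edges at $q\in S$ is an \emph{option} if $\val_q(g)\geq c+\delta$ for some $\delta>0$. Here $g(e)$ is $u(t(e))$ on external edges, $c+\delta$ on $O$, and $c$ on the other internal edges.

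In the deterministic turn-based game $\Lambda(u,c)$, \pO\ chooses an option at the current state, \pT\ chooses an edge in it, and the play continues from the target. A player who has nothing to choose loses. \pO\ wins an infinite play if its colors are in $W$.

\begin{theorem}\label{thm:fpc}
Let $W$ be Borel, prefix-independent, and factor-prefix complete. The value vector is the least $u:Q\to[0,1]$ such that, for every $c<1$ in the range of $u$, \pO\ wins $\Lambda(u,c)$ from no state. The consequences stated in Theorem~\ref{thm:main} hold, with option games in place of marking games.

Moreover, for every $\e>0$, \pT\ has an $\e$-optimal strategy that depends on $W$ only through the value vector.
\end{theorem}

\section{The proofs}\label{sect:proofs}

Section~\ref{sect:hold} reduces the computation of values to a yes/no question about each class. Section~\ref{sect:rec} answers this question by a recursion over infinitely many product arenas. Section~\ref{sect:mark} shows that the marking game obeys the same recursion. Section~\ref{sect:pfpc} proves Theorems~\ref{thm:srd} and~\ref{thm:fpc}.

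Except in the proof of Theorem~\ref{thm:srd}, $W$ is Borel and prefix-independent. Given $\e>0$, we write $\e_n=\e2^{-n}$ for $n\geq1$.

\subsection{Holding a threshold}\label{sect:hold}

We now allow some edges to be \emph{exits}. An exit ends the play with a payoff in $[0,1]$. A play that never ends pays $1$ if its colors are in $W$, and $0$ otherwise. The payoff is denoted by $f$.

Let $T$ be a non-empty set of states and let $g:Q\to[0,1]$, possibly a constant. The arena $G[T,g]$ keeps the states of $T$, and turns each non-exit edge $e$ that leaves $T$ into an exit paying $g(t(e))$.

For $c\in[0,1]$, the arena $G^c$ gives \pT\ an extra action \emph{stop}, which ends the play with payoff $c$. We say that \pO\ \emph{holds} $c$ in $G$ if $G^c$ has value $c$ at every state. So she can guarantee $c$, up to any error, although her opponent may cash in $c$ at any time. That \pT\ holds $c$ is defined symmetrically, by giving the stop action to \pO. Every statement below has a dual, obtained by exchanging the players and replacing $f$ by $1-f$.

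The following fact is immediate, since no payoff increases by more than $s$.
\begin{quote}
(Shift) Suppose that \pT\ holds $m$, that $0\leq s\leq 1-m$, and that the exit payoffs are changed so that none increases by more than $s$. Then \pT\ holds $m+s$ in the new arena.
\end{quote}

\begin{lemma}\label{lem:class}
In an arena without exits, $v$ is the greatest $u:Q\to[0,1]$ such that \pO\ holds $c$ in $G[u^{-1}(c),u]$ for every $c>0$ in the range of $u$.
\end{lemma}

\begin{proof}
Let $S=v^{-1}(c)$, and let $\sigma$ be $\e$-optimal in $G$ from $q\in S$. Let $\tau$ be a strategy of \pT\ in $G[S,v]^c$. In $G$ he can imitate $\tau$ until it stops or the play leaves $S$, and then switch to an $\e$-optimal strategy. By prefix independence, the expected payoff in $G$ is then at most $\e$ more than that of $(\sigma,\tau)$ in $G[S,v]^c$. So the latter is at least $c-2\e$, and $v$ has the stated property.

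Let $u$ have the property. \pO\ plays in phases, starting a new one whenever the class changes. In phase $n$ she holds the value $c$ of the current class up to $\e_n$. If $c=0$ she plays arbitrarily. Let $Z_n$ be the value of $u$ at the start of phase $n$ if this phase exists, and let $Z_n=f$ otherwise. Then $Z_n+\sum_{l<n}\e_l$ is a bounded submartingale, so $Z_n$ converges almost surely.

Each new phase changes $Z_n$ by at least the least gap between two values of $u$. Hence there are almost surely finitely many phases, and $Z_n\to f$. Therefore $\E f\geq u(q)-\e$, where $q$ is the initial state.
\end{proof}

\begin{lemma}\label{lem:trap}
Let $0<c\leq1$. \pO\ fails to hold $c$ in $G$ if and only if there are a non-empty $T\subseteq Q$ and $\delta\in(0,c]$ such that \pT\ holds $c-\delta$ in $G[T,c]$. In that case every smaller positive $\delta$ works too.
\end{lemma}

\begin{proof}
The last sentence follows from (Shift). Given $T$ and $\delta$, \pT\ guarantees $c-\delta+\e$ in $G^c$ from a state of $T$: he plays as in $G[T,c]$, and stops once the play has left $T$.

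Conversely, let $w$ be the value vector of $G^c$, and suppose that $m=\min w<c$. Let $T=w^{-1}(m)$. We first show that \pT\ holds $m$ in $G[T,w]$. In this game \pO\ may stop, with payoff $m$, and he may not.

He plays in phases. In phase $n$ he follows a strategy $\tau_n$ that is $\e_n$-optimal in $G^c$ from the state where the phase starts. When $\tau_n$ selects stop, he starts phase $n+1$ instead, in the same round. Fix a strategy $\sigma$ of \pO, and let $N_n$ be the event that phase $n$ starts. We do not count new phases in a round in which she stops.

Against $\tau_n$ in $G^c$, she could imitate $\sigma$ until it stops or the play leaves $T$, and then switch to an $\e_n$-optimal strategy. Hence
\[
\E\bigl[f\,\mathbf 1_{N_n\setminus N_{n+1}}\bigr]+c\,\Pp(N_{n+1})\ \leq\ (m+2\e_n)\,\Pp(N_n).
\]
Summing over $n\leq r$ gives
\[
\E\bigl[f\,(1-\mathbf 1_{N_{r+1}})\bigr]+(c-m)\sum_{n=2}^{r+1}\Pp(N_n)\ \leq\ m+2\e .
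\]
Since $f\geq0$ and $c>m$, there are almost surely finitely many phases. Letting $r\to\infty$ gives $\E f\leq m+2\e$, as claimed.

Now choose $\delta>0$ such that $m+\delta\leq c$ and $w\geq m+\delta$ outside $T$. Replacing the exit payoffs $w(t(e))$ by $c$ increases them by at most $s=c-\delta-m$. By (Shift), \pT\ holds $m+s=c-\delta$ in $G[T,c]$.
\end{proof}

Let $L$ be regular and factorial. Take a deterministic automaton for $L$, and keep only its reachable accepting states. Let $G\otimes L$ be the product of $G$ with this automaton. A non-exit edge whose color has no transition from the current automaton state becomes an exit, called a \emph{rejection}. Since $L$ is factorial, every exit-free infinite path of $G\otimes L$, from any state, has its colors in $\ev(L)$.

\begin{lemma}\label{lem:bound}
Let $\mathcal L$ be a non-empty countable family of regular factorial languages. Suppose that every exit-free infinite path of $G$ has its colors in $W\cup\bigcup_{L\in\mathcal L}\ev(L)$. Then \pO\ holds $c$ in $G$ if and only if she holds $c$ in $G\otimes L$ for every $L\in\mathcal L$, where rejections pay $c$.
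\end{lemma}

\begin{proof}
In $G^c$, \pT\ can stop just after a rejection would have occurred. This proves the ``only if'' part.

For the converse, list $\mathcal L$ as $L^1,L^2,\dots$, with every member occurring infinitely often. In phase $n$, \pO\ resets the automaton of $L^n$ and holds $c$ up to $\e_n$ in $G\otimes L^n$. A rejection starts the next phase. With $N_n$ the event that phase $n$ starts,
\[
\E\bigl[f\,\mathbf 1_{N_n\setminus N_{n+1}}\bigr]+c\,\Pp(N_{n+1})\ \geq\ (c-\e_n)\,\Pp(N_n).
\]
Summing gives $\E[f(1-\mathbf 1_{N_{r+1}})]+c\,\Pp(N_{r+1})\geq c-\e$ for every $r$. A play with infinitely many phases has, for each $L\in\mathcal L$, infinitely many disjoint factors outside $L$. So it lies in no $\ev(L)$, and it pays $1\geq c$. Letting $r\to\infty$ gives $\E f\geq c-\e$.
\end{proof}

\begin{lemma}\label{lem:base}
Suppose that every exit-free infinite path of $G$ has its colors in $W$. Let $g(e)$ be the payoff of $e$ if $e$ is an exit, and $c$ otherwise. Then \pO\ holds $c$ if and only if $\val_q(g)\geq c$ for every state $q$.
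\end{lemma}

\begin{proof}
The condition is necessary because \pT\ can stop after one round. If it holds, let \pO\ always play optimally in the matrix game. Consider the process that equals $c$ while the play lasts, and equals the payoff afterwards. It is a bounded submartingale, and a play that never ends pays $1\geq c$.
\end{proof}

\subsection{A recursion governed by the tests}\label{sect:rec}

We return to the setting of Section~\ref{sect:bool}, with $u$, $c>0$, and $S$ fixed.

\head{Configurations}
A \emph{configuration} of level $j$ is a pair $(H,D)$, where $H$ is a finite arena with exits and $D\subseteq[d]$. The only configuration of level $0$ is $(G[S,u],\emptyset)$. A configuration of level $j$ is \emph{terminal} if $D=[d]$ and the defender of level $j$ owns $[d]$. Otherwise it has the following \emph{successors}, which are the configurations of level $j+1$.
\begin{itemize}
\item If the attacker owns $D$, they are the pairs $(H[T],D)$.
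\item If the defender owns $D$, they are the pairs $((H\otimes L_{i,k})[T],\,D\cup\{i\})$, for $i\notin D$ and $k\in\mathbb N$.
\end{itemize}
In both cases $T$ ranges over the non-empty sets of states of the arena being restricted. The new exits are the rejections and the edges that leave $T$. They receive the mark $j$ in place of a payoff. As in the marking game, the level never exceeds $2d+1$.

By construction, every exit-free infinite path of $H$ has its colors in $B_i$ for all $i\in D$. Each state of $H$ lies above a state $q\in S$, and its edges are identified with $E(q)$. Its marks therefore define a test $(j,q,\mu)$.

A terminal configuration is \emph{defended} if the defender wins the tests at all its states. A non-terminal configuration is \emph{defended} if none of its successors is defended.

\begin{lemma}\label{lem:rec}
\pO\ holds $c$ in $G[S,u]$ if and only if the configuration of level $0$ is defended.
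\end{lemma}

\begin{proof}
Call a tuple of reals $(c_0,\dots,c_j)$ \emph{admissible} if the following three conditions hold: $c_0=c$; the other entries are in $(0,1)$; and every test of level at least $j$ keeps its outcome when $c_0,\dots,c_j$ are fixed to these numbers and only $\delta_j,\delta_{j+1},\dots$ are infinitesimal.

The tuple $(c)$ is admissible. Suppose that $(c_0,\dots,c_j)$ is admissible. Since there are finitely many tests, there is $\eta>0$ such that the tuple extended by $c_j-(-1)^j\delta$ is admissible for all $\delta\in(0,\eta)$. The number $\eta$ does not depend on any configuration.

We prove the following claim by downward induction on $j$. Let $(H,D)$ have level $j$, let $(c_0,\dots,c_j)$ be admissible, and let each exit marked $l$ pay $c_l$. Then the defender of level $j$ holds $c_j$ in $H$ if and only if $(H,D)$ is defended.

If $(H,D)$ is terminal, the defender wins every exit-free infinite play. The claim is then Lemma~\ref{lem:base} or its dual.

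Suppose that $(H,D)$ is not terminal. If the attacker owns $D$, apply Lemma~\ref{lem:trap}, or its dual, to $H$. If the defender owns $D$, he wins every exit-free infinite play that violates all $B_i$ with $i\notin D$. Then apply Lemma~\ref{lem:bound} to the family $\{L_{i,k}\mid i\notin D,\ k\in\mathbb N\}$, followed by Lemma~\ref{lem:trap} for each product, or their duals.

In both cases, the defender fails to hold $c_j$ in $H$ exactly when, for some successor $(H',D')$ and some $\delta\in(0,\eta)$, the attacker holds $c_j-(-1)^j\delta$ in $H'$. The attacker of level $j$ is the defender of level $j+1$. By induction, this happens exactly when some successor is defended.
\end{proof}

\subsection{The marking game evaluates the recursion}\label{sect:mark}

For a configuration $(H,D)$ of level $j$, define $\Gamma(H,D)$ like the marking game, with three changes. It is played on the states of $H$. Rounds start at level $j$, and the indices in $D$ count as already declared. The exits of $H$ are never free, and they keep their marks in the tests. Only declarations of level at least $j$ enter the winning rule for infinite plays. At level $0$ this game is $\Gamma(u,c)$.

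\begin{lemma}\label{lem:mark}
If a configuration $(H,D)$ of level $j$ is defended, the defender of level $j$ wins $\Gamma(H,D)$ from every state. Otherwise the attacker wins it from some state.
\end{lemma}

\begin{proof}
We use downward induction on $j$. For terminal configurations the claim is the definition. So let $(H,D)$ be non-terminal. Let $X$ be the attacker and $Y$ the defender of level $j$. Their roles are exchanged at level $j+1$.

The declaration of level $j$ is made once and never erased. A move at level $j$ erases all later declarations. Since the $B_i$ are prefix-independent, the winning rule has the following consequence.
\begin{quote}
$(*)$ If $X$ declared $i$ and the play is infinite with $\gamma\notin B_i$, then $Y$ wins. In all other cases, $X$ wins if there are infinitely many moves at level $j$. If there are finitely many, the winner is found by applying the rules of level $j+1$ to the part of the play after the last of them.
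\end{quote}

\emph{Suppose that some successor $(H',D')$ is defended.} By induction, $X$ wins $\Gamma(H',D')$ from every state. Let the play start at the state of $H$ below some state of $H'$. Player $X$ makes the declaration that leads from $D$ to $D'$, and keeps track of the current state of $H'$. At level $j$ he marks exactly the edges that carry the mark $j$ in $H'$. At later levels he follows a winning strategy of $\Gamma(H',D')$, which he restarts after each move at level $j$.

The play stays in $H'$. So if he declared $i$ and the play is infinite, then $\gamma\in B_i$. He wins by $(*)$.

\emph{Suppose that no successor is defended.} Let $X$ make his declaration, and let $D'$ be the resulting set. Put $H_k=H\otimes L_{i,k}$ if he declared $i$, and $H_k=H$ if he declared a blank.

For each $k$, order the states of $H_k$ as $s_1,s_2,\dots$ in the following way. Let $T_n$ consist of all states other than $s_1,\dots,s_{n-1}$. If $T_n$ is non-empty, the successor $(H_k[T_n],D')$ is not defended. By induction $Y$ wins $\Gamma(H_k[T_n],D')$ from some state, and we call this state $s_n$.

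Player $Y$ fixes a sequence in which every natural number occurs infinitely often. He keeps a current term $k$ of this sequence and tracks the state of $H_k$, starting with the automaton in its initial state. He plays in \emph{attempts}. An attempt that starts at $s_n$ simulates a play of $\Gamma(H_k[T_n],D')$ in which he follows a winning strategy.

Consider a round of this attempt. Let $M$ be the set of edges at the current state that carry the mark $j$ in $H_k[T_n]$. Let $M'$ be the set that $X$ actually marks at level $j$. There are two cases.
\begin{itemize}
\item If $M\not\subseteq M'$, player $Y$ moves along an edge of $M\setminus M'$ and starts a new attempt. If this edge is a rejection, he first takes the next term of his sequence as $k$ and resets the automaton. Otherwise the new state is $s_{n'}$ for some $n'<n$.
\item If $M\subseteq M'$, he passes and continues the simulation, in which the edges of $M'\setminus M$ are still free. At level $j+1$ he marks those edges prescribed by his strategy that are actually free. Any move of $X$ at this level is then also legal in the simulation. At level $j+2$ he pretends that $X$ additionally marks the edges of $M'\setminus M$ that are still free in the simulation. For the rest of the round the two plays have the same free edges, and he copies all choices.
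\end{itemize}

Suppose that the play ends in a test. The actual marking differs from the simulated one only on $M'\setminus M$. These edges actually have the mark $j$, whereas in the simulation they have a later mark or none. For infinitesimal $\delta$'s and every $l>j$, we have $c_l<c_j$ if $j$ is even and $c_l>c_j$ if $j$ is odd. So the difference favors $Y$. He wins the simulated test, and by monotonicity of $\val_q$ he wins the actual one.

Suppose that the play is infinite. If there are finitely many attempts, $Y$ wins the last simulation, and hence the play by $(*)$. If there are infinitely many attempts, there are infinitely many rejections, because $n$ decreases between them. Then $X$ declared some index $i$, and for every $k$ the word $\gamma$ has infinitely many disjoint factors outside $L_{i,k}$. So $\gamma\notin B_i$, and $Y$ wins by $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
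The characterization follows from Lemmas~\ref{lem:class}, \ref{lem:rec}, and~\ref{lem:mark}.

Let the \emph{type} of $(p,u)$ consist of the partition of $Q$ into classes, the information of which class, if any, has value $0$, and the outcomes of all tests. There are finitely many types. Each is described by a computable first-order formula over the reals with rational coefficients, and each determines the marking games.

Take the disjunction of the types in which \pO\ wins all marking games from all states. It defines the set of vectors $u$ whose greatest element is $v$. So $v$ is first-order definable from $p$, and the remaining claims follow from effective quantifier elimination.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:logic}]
By (B1), translate the formula into a max-automaton. Take the product of the arena with its finite control, and color each edge by the sequence of counter operations performed on it. This preserves the value.

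For a counter $x$, let $L_k$ be the set of words along which $x$ stays at most $k$ after every letter, when all counters start at zero. This language is regular, since counters can be capped at $k+1$. It is factorial, since the operations are monotone. Raising the initial counter values by at most $K$ raises all later values by at most $K$. Hence $x$ is bounded exactly on $\bigcup_k\ev(L_k)$, and Theorem~\ref{thm:main} applies.

The condition of a marking game is a Boolean combination of $\omega$-regular conditions and statements $\gamma\in B_i$. Each of the latter is recognized by a max-automaton that performs the counter operations on moves and ignores the other steps. By (B1) and (B2), the winners of the marking games are computable.
\end{proof}

\subsection{Factor-prefix complete conditions}\label{sect:pfpc}

Given an infinite play, call a finite path \emph{recurrent} if it occurs infinitely often in the play. Both proofs below read a strategy of \pO\ off the recurrent paths of a single play.

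\begin{proof}[Proof of Theorem~\ref{thm:srd}]
The two statements clearly exclude each other. Fix a strategy of \pT\ as in the second statement, a strategy of \pO, and an initial state. Let $E(q,a)$ be the set of edges that have positive probability under $(q,a,b)$ for some $b$.

By the conditional Borel--Cantelli lemma, the following holds almost surely for all finite paths $h$, ending at a state $q$, and all actions $a$. If infinitely often \pO\ plays $a$ just after an occurrence of $h$, then $he$ is recurrent for every $e\in E(q,a)$.

Suppose that some play with this property has its color sequence $\gamma$ in $W$. For each recurrent $h$, choose an action $a_h$ that is played infinitely often just after $h$. Let \pO\ start at a recurrent state and answer each path $h$ by $a_h$. All resulting finite paths are recurrent, so all resulting color sequences are in $\Lim(\gamma)\subseteq W$. Thus the first statement holds. If it fails, the plays won by \pO\ are therefore contained in a null set.
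\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpc}]
Fix $u$ and a class $S=u^{-1}(c)$ with $c<1$. By the dual of Lemma~\ref{lem:class}, the characterization follows from this claim: \pT\ holds $c$ in $G[S,u]$ if and only if \pO\ wins $\Lambda(u,c)$ from no state.

For a state $q\in S$ and a set $O$ of internal edges at $q$, define the matrices
\[
M(a,b)=\sum_{e\text{ external}}p(e\mid q,a,b)\bigl(u(t(e))-c\bigr),
\qquad
N_O(a,b)=\sum_{e\notin O}p(e\mid q,a,b).
\]
The set $O$ is an option exactly when $M-\delta N_O$ has non-negative value for some $\delta>0$. Any smaller $\delta$ then works too, so one $\delta\in(0,1-c]$ works for all options.

\emph{Suppose that \pO\ wins $\Lambda(u,c)$ from some state.} In $G[S,u]$ she follows her winning strategy to choose an option $O$, and plays optimally in $M-\delta N_O$. She stops as soon as an internal edge outside $O$ has been drawn. Consider the process that equals $c+\delta$ while the play follows the options, and equals the payoff afterwards. It is a bounded submartingale, and a play that follows the options forever is in $W$. So she guarantees $c+\delta$, and \pT\ does not hold $c$.

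\emph{Suppose that she wins from no state.} In particular, $\emptyset$ is never an option. For each non-option $O$ and each $\delta>0$, the minimax theorem gives a mixed action $y(O,\delta)$ of \pT\ such that
\begin{equation}\label{eq:y}
M\bigl(a,y(O,\delta)\bigr)\ <\ \delta\,N_O\bigl(a,y(O,\delta)\bigr)\qquad\text{for all }a\in A_1 .
\end{equation}
The right-hand side is positive. Otherwise no external edge could be drawn, and both sides would be zero.

Number by $n=1,2,\dots$ the pairs $(h,O)$, where $h$ is a finite path in $S$ and $O$ is a non-option at its last state. A pair is \emph{active} when the current path ends with $h$. It \emph{scores} when it is active and the next edge is outside $O$. If pair number $n$ is active and has scored $m$ times so far, it proposes $y(O,\e2^{-n-m})$.

\pT\ plays the average of the proposals, with weights proportional to $2^{-n}$. Some pair is always active, namely the empty path at the current state together with $\emptyset$. An active pair number $n$ has weight at least $2^{-n}$.

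Imagine that pair number $n$ collects $\e2^{-n-m}$ when it scores for the $(m+1)$-th time. By~\eqref{eq:y}, in each round the conditional expectation of $M$ is at most the expected amount collected in that round. The total amount is at most $\sum_{n\geq1}\sum_{m\geq0}\e2^{-n-m}=2\e$. Summing over the rounds gives
\begin{equation}\label{eq:exit}
\E\bigl[(f-c)\,\mathbf 1_{\text{an external edge is taken}}\bigr]\ \leq\ 2\e .
\end{equation}

If a pair scores only finitely often, its proposal is eventually constant. From then on, whenever it is active and \pO\ does not stop, it scores with probability bounded away from zero. By the conditional Borel--Cantelli lemma, almost surely every pair that is active infinitely often scores infinitely often.

Consider a never-ending play with this property, and let $\gamma$ be its color sequence. For recurrent $h$, let $O_h$ be the non-empty set of edges $e$ such that $he$ is recurrent. The pair $(h,O_h)$ could score only finitely often, so $O_h$ must be an option.

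Starting from a recurrent state, $h\mapsto O_h$ is therefore a strategy of \pO\ in $\Lambda(u,c)$. All its plays are infinite and have their colors in $\Lim(\gamma)$. This strategy is not winning, so $\Lim(\gamma)\not\subseteq W$. Factor-prefix completeness gives $\gamma\notin W$.

Thus never-ending plays almost surely pay $0$, and stopped plays pay $c$. With~\eqref{eq:exit} we get $\E f\leq c+2\e$, which proves the claim.

Being an option is a first-order property of $(p,u)$, so the consequences follow as for Theorem~\ref{thm:main}. Finally, the strategy just constructed does not refer to $W$. Taking $u=v$ and combining these strategies in phases, as in Lemma~\ref{lem:class}, proves the last statement.
\end{proof}

\section{Applications}\label{sect:appli}

Section~\ref{sect:concrete} lists conditions to which the results apply. Section~\ref{sect:limits} shows that two of the assumptions cannot simply be dropped.

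\subsection{Concrete winning conditions}\label{sect:concrete}

All arenas in this subsection are concurrent and stochastic, with rational probabilities.

\head{Finitary parity and Streett}
These conditions ask that, from some point on, every request be answered within a bounded delay~\cite{CHH09}. In their variants with costs~\cite{FZ14}, only designated steps count towards the delay. Both are expressible in WMSO+U: after some position every request is answered, and there are no arbitrarily large sets of counted steps between a request and its first answer.

\head{Bounded residual load}
In this condition from~\cite{LR18}, each color is a request. It is satisfied once a word from an associated set, here assumed finite, has occurred afterwards as a subsequence. The number of pending requests must stay bounded. The relation ``the request at position $k$ is still pending at position $n$'' is first-order definable. The condition says that there are no arbitrarily large sets of positions that are pending at a common position, so it is expressible in WMSO+U.

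\begin{corollary}
The values are computable for every Boolean combination of $\omega$-regular conditions, finitary parity and Streett conditions with or without costs, and bounded residual load conditions.
\end{corollary}

\head{Boundedness}
Let $C\subseteq\mathbb Q^r$ be finite, and let $W$ require that the partial sums be bounded, as in Minkowski games~\cite{LPR17}. The words all of whose factors have a sum of norm at most $k$ form a regular factorial language. So $W$ is a bounding condition. By Theorem~\ref{thm:main}, the values are algebraic for all Boolean combinations of such conditions and parity conditions.

\begin{corollary}
The values are computable for the boundedness condition.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:fpc}, it suffices to decide whether \pO\ wins an option game from some state. She does if some option is empty. Otherwise, repeatedly delete the states without options, and the options that contain an edge to a deleted state.

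The condition is closed under interleaving and prefix removal. By~\cite[Theorem 2]{LR18}, she wins the remaining game from a state if and only if she wins every one-player game obtained by fixing one edge in each option. Bounded partial sums range over a finite set. So a one-player game is won exactly when a non-empty closed walk of sum zero is reachable, which is decidable~\cite{KS88}.
\end{proof}

\subsection{On the assumptions}\label{sect:limits}

\begin{proposition}\label{prop:converse}
Let $W$ be prefix-independent and $\omega$-regular. The dichotomy of Theorem~\ref{thm:srd} holds in all arenas if and only if $W$ is factor-prefix complete.
\end{proposition}

\begin{proof}
Assume the dichotomy, and let $\gamma\in W$. Take a deterministic Muller automaton for $W$, with acceptance on transitions. Let $K$ be the strongly connected graph of the transitions that the run on $\gamma$ uses infinitely often. View $K$ as an arena in which \pT\ alone chooses the edges.

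If he plays uniformly at random, almost surely every edge of $K$ recurs. By prefix independence the colors are then in $W$. The dichotomy yields a state all of whose infinite paths have their colors in $W$. By strong connectivity and prefix independence, this holds for all infinite paths of $K$. By K\"onig's lemma, every word of $\Lim(\gamma)$ labels such a path. So $\Lim(\gamma)\subseteq W$. The other direction is Theorem~\ref{thm:srd}.
\end{proof}

Theorem~\ref{thm:fpc} needs no regularity, but Theorem~\ref{thm:main} does.

\begin{proposition}
There are a factorial language $L$, a B\"uchi condition $B$, and a two-state arena depending on a probability $\theta$, with the following property. The value of $\ev(L)\cap B$ is $1$ if $\theta\geq\exp(-1)$, and $0$ otherwise. In particular, the value is not a semialgebraic function of $\theta$ defined over $\mathbb Q$.
\end{proposition}

\begin{proof}
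The states are \emph{clean} and \emph{dirty}, and only \pO\ has a choice. The action \emph{toss} emits the color $\mathsf t$. From the clean state it stays clean with probability $\theta$, and in all other cases it leads to the dirty state. The action \emph{cut} emits $\mathsf s$ in the clean state and $\mathsf f$ in the dirty state, and leads to the clean state.

Let $n_k=\lceil\ln k\rceil$. Let $L$ be the set of factors of the words $\mathsf t^{n_2}x_2\,\mathsf t^{n_3}x_3\cdots$ with $x_k\in\{\mathsf s,\mathsf f\}$. Let $B$ require infinitely many occurrences of $\mathsf s$.

Each integer occurs finitely often among the $n_k$. So in a winning play the numbers of tosses between cuts eventually follow a tail of $(n_k)$. There are countably many choices for the starting time and for the tail. For each of them, a block of $n_k$ tosses ends with $\mathsf s$ with probability $\theta^{n_k}$. By the two Borel--Cantelli lemmas, the value is $1$ if $\sum_k\theta^{n_k}$ diverges, and $0$ otherwise. The series diverges exactly when $\theta\geq\exp(-1)$, and this threshold is transcendental.
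\end{proof}

\end{document}
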